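\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Trans}{\operatorname{Trans}}

\title{$(5+\eps)$-Approximation of Fr\'echet Distance in a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wang gave randomized $(5+\eps)$-approximations of the Fr\'echet
distance between polygonal curves with $n$ and $m\le n$ vertices in fixed
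dimension, in $\tO(nm^{8/9})$ time for the continuous distance and
$\tO(nm^{4/5})$ time for the discrete one. We give one short proof of both
results. The algorithm is deterministic and takes $\tO(nm^{2/3})$ time.

Earlier constant-factor algorithms, including the $(3+\eps)$-approximation
of van der Horst and Ophelders, tile the free-space diagram with rectangles
and follow matchings across all four sides of each. We instead cover the
longer curve by overlapping windows, chosen so that anything matched to a
block of the shorter curve lies inside one window. Reachability then passes
only from bottom to top, and the algorithm becomes a sweep that updates one
set of positions.
\end{abstract}

%======================================================================
\section{Introduction}
\label{sec:intro}

The \emph{Fr\'echet distance} measures how close two points can stay while
each traverses its own curve. Let $\tau$ and $\sigma$ be polygonal curves in
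$\R^d$ with $n$ and $m\le n$ vertices. In a \emph{continuous matching}, the
points move continuously from the first vertices to the last and never move
backward. In a \emph{discrete matching}, they make the same trip in steps,
each of which advances one or both of them to the next vertex. The cost of a
matching is the largest distance between the two points. The minimum costs
are the continuous distance $\dF(\tau,\sigma)$ and the discrete distance
$\ddF(\tau,\sigma)$.

\paragraph{Exact algorithms and lower bounds.}
Both distances can be computed in $\tO(nm)$ time, by the algorithms of Alt
and Godau~\cite{AG95} and of Eiter and Mannila~\cite{EM94}. Later work saves
logarithmic factors; see Chan and Hair~\cite{CH26}. Conditional lower bounds
exclude strongly subquadratic time for exact computation~\cite{Bri14} and for
every approximation factor below $3$~\cite{BOS19}.

\paragraph{Approximation algorithms.}
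Polynomial factors are attainable in near-linear time~\cite{BM16,CF21}.
Cheng, Huang, and Zhang~\cite{CHZ25} reached a constant factor, $7+\eps$, in
strongly subquadratic time. Liu and Wang~\cite{LW26} lowered the factor to
$5+\eps$ and improved the exponent. Independently, van der Horst and
Ophelders~\cite{vdHO26} obtained $3+\eps$ in $\tO(nm^{2/3})$ time, with a
greedy search in place of random sampling. Theirs is the simplest earlier
proof we know of the theorem of Liu and Wang, and it is the work closest to
ours. Blank~\cite{Bla26} obtained $3+\eps$ in $\tO(n+m^2)$ time. Larger
constants allow smaller exponents, as shown by Huang, Wang, and
Zhang~\cite{HWZ26} and, for the discrete distance, by Katz~\cite{Kat26}.
Table~\ref{tab:results} collects these bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Variant & Guarantee & Running time & Type & Reference\\
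\midrule
Both & $7+\eps$ & $\tO(nm^{0.99})$ & randomized & \cite{CHZ25}\\
Continuous & $5+\eps$ & $\tO(nm^{8/9})$ & randomized & \cite{LW26}\\
Discrete & $5+\eps$ & $\tO(nm^{4/5})$ & randomized & \cite{LW26}\\
Both & $3+\eps$ & $\tO(n+m^2)$ & deterministic & \cite{Bla26}\\
Both & $3+\eps$ & $\tO(nm^{2/3})$ & deterministic & \cite{vdHO26}\\
Both & $O_\gamma(1)$ & $O(n^{1+\gamma})$ & deterministic & \cite{HWZ26}\\
Discrete & $2^{O(1/\gamma)}$ & $\tO(n^{3/2+\gamma})$ & deterministic & \cite{Kat26}\\
\midrule
Both & $5+\eps$ & $\tO(nm^{2/3})$ & deterministic & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Constant-factor approximations for fixed $d$, $\eps$, and $\gamma>0$.}
\label{tab:results}
\end{table}

\paragraph{Our results.}
Our contribution is a simpler proof; the bounds do not improve
on~\cite{vdHO26}. For either distance, we separate distance at most $\delta$
from distance greater than $5\delta$ deterministically in
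$O(nm^{2/3}\log^2 n)$ time (Theorem~\ref{thm:gap}). A binary search then gives
a $(5+\eps)$-approximation (Theorem~\ref{thm:main}). These statements imply
both gap-decision theorems and both approximation theorems of~\cite{LW26}.
The only algorithm that the decision procedure takes from the literature is
the classical free-space dynamic program. The binary search starts from a
known $O(n)$-approximation.

Section~\ref{sec:overview} explains the idea and the origin of each
ingredient. Section~\ref{sec:prelim} fixes notation,
Section~\ref{sec:algorithm} contains the proof, and
Section~\ref{sec:discussion} compares it with the earlier ones.

%======================================================================
\section{Overview}
\label{sec:overview}

Fix a threshold $\delta$ and let $s\approx m^{1/3}$. Cut $\sigma$ into $s$
\emph{blocks}, each made of $s$ \emph{pieces} of $s$ edges. We move along
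$\sigma$ and maintain the positions of $\tau$ that a matching can have
reached. The usual dynamic program spends $O(ns)$ time per piece, and we aim
for $\tO(n)$. To this end we replace each piece by a nearby curve, its
\emph{surrogate}, whose effect on a set of positions has been tabulated in
advance.

Tables are affordable only locally, so $\tau$ must be divided as well. If it
is cut at regular intervals, a matching can leave one part and cross many
others while $\sigma$ is still inside one piece. This is why earlier
algorithms also carry reachability through left and right boundaries.

\paragraph{Windows.}
We let $\sigma$ decide where $\tau$ is cut. From the current cut, a greedy
search matches as much of $\tau$ as it can into each block of $\sigma$,
skipping parts of the block when needed. The next cut goes beyond the
farthest point reached. This choice has two consequences. A subcurve that
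matches a block cannot span two consecutive cuts, so it lies in a
\emph{window} formed by two adjacent parts. Moreover, the search that got
farthest has produced a curve with $O(s^2)$ vertices within distance $\delta$
of what it consumed. So every window, however long, has a short
\emph{auxiliary curve}.

\paragraph{Surrogates and transfers.}
A block that matches a subcurve of a window within $\delta$ matches a
subcurve of the auxiliary curve within $2\delta$. The same greedy search then
finds surrogates for all its pieces on the auxiliary curve. Advancing through
these at threshold $3\delta$ retains every $\delta$-matching and admits only
$5\delta$-matchings. Since the auxiliary curve is short, we can afford a
table for each of its dyadic subcurves.

\paragraph{Origin of the ingredients.}
Surrogates come from~\cite{CHZ25}. Transfers through dyadic subcurves of
auxiliary curves, with the thresholds $2\delta$, $3\delta$, and $5\delta$,
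come from~\cite{LW26}. Both papers also confine matched subcurves by means of
maximal prefixes and suffixes that have short simplifications. The greedy
search is from~\cite{vdHO26}, where it also serves to simplify one curve along
the other and recover the bound of~\cite{Bla26}. Describing reachability by
two extreme pointers goes back to Alt and Godau~\cite{AG95}; see
also~\cite{AERW03}. We prove the versions of these tools that we need. The
new step is the window cover of Lemma~\ref{lem:windows}, which removes the
left and right boundaries from the algorithm.

%======================================================================
\section{Preliminaries}
\label{sec:prelim}

The dimension $d$ is fixed, and we use the real RAM with square roots. The
symbol $D$ stands for either $\dF$ or $\ddF$, and every argument applies to
both. Each satisfies the triangle inequality.

\subsection{Curve notation}

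A curve $P=\langle p_0,\ldots,p_N\rangle$ has $|P|=N+1$ vertices. Its
\emph{positions} are the reals in $[0,N]$ in the continuous case and the
integers in $[0,N]$ in the discrete case. Intervals always consist of
positions. We write $P(x)$ for the point at position $x$, with $P(i)=p_i$ and
linear interpolation in between. For $x\le y$, the subcurve from $x$ to $y$
is $P[x,y]$; it may be a single point. To \emph{cut} $P$ is to split it into
consecutive subcurves that share their endpoints.

The curve $P\circ P'$ lists the vertices of $P$ and then those of $P'$, so it
contains an edge joining the two. Repeating a vertex changes no distance, and
$P[x,y]\circ P[y,z]$ is at distance $0$ from $P[x,z]$. Where an edge is
required, we read a single point as an edge of length zero.

\begin{lemma}[Cutting and concatenation]
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $D(P,Q)\le r$ and $Q$ is cut into $Q_1,\ldots,Q_k$, then $P$ can
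be cut into $P_1,\ldots,P_k$ with $D(P_i,Q_i)\le r$ for all $i$. In
particular, each subcurve of $Q$ is within $r$ of a subcurve of $P$.
\item[(b)] $D(P\circ P',Q\circ Q')\le\max\{D(P,Q),D(P',Q')\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split an optimal matching when it first visits each cut position.
For (b), run the two optimal matchings in turn, and between them cross the two
joining edges together. This is one step in the discrete case. In the
continuous case, move at constant speeds and use convexity of the norm.
\end{proof}

\subsection{Reachability primitives}

An \emph{interval array} on $P$ is a set of positions that consists of $O(1)$
closed intervals on each edge, stored edge by edge. For such a set $S$ and a
curve $Q$, define the \emph{transfer}
\[
 \Trans_P(Q,r,S)=\{y:\ D(P[x,y],Q)\le r\text{ for some }x\in S
 \text{ with }x\le y\}.
\]
The free-space dynamic program~\cite{AG95,EM94}, which we call
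\emph{propagation}, computes $\Trans_P(Q[0,j],r,S)$ for all integer positions
$j$ of $Q$. Each of these sets has at most one closed interval per edge.
Propagation can treat the edges of $P$ in order, in $O(|Q|)$ time per edge.
For any position $y$ that it has reached, backtracking finds a corresponding
start $x$ within the time already spent.

%======================================================================
\section{Continuous and Discrete Fr\'echet Algorithm}
\label{sec:algorithm}

\begin{theorem}[Gap decision]
\label{thm:gap}
Let $\tau$ and $\sigma$ be curves in $\R^d$ with $n$ and $m\le n$ vertices,
let $D\in\{\dF,\ddF\}$, and let $\delta>0$. A deterministic algorithm running
in $O(nm^{2/3}\log^2n)$ time accepts if $D(\tau,\sigma)\le\delta$ and rejects
if $D(\tau,\sigma)>5\delta$.
\end{theorem}

Assume $n\ge2$, and let $N=n-1$ be the last position of $\tau$. Put
$s=\lceil m^{1/3}\rceil$, so that $s^3=O(n)$. Repeat the last vertex of
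$\sigma$ until it has $s^3$ edges. Cut it into blocks
$\sigma_1,\ldots,\sigma_s$ of $s^2$ edges, and cut each $\sigma_l$ into pieces
$\sigma_{l,1},\ldots,\sigma_{l,s}$ of $s$ edges. A \emph{witness} for
$\sigma_l$ is a subcurve $\tau[x,y]$ with $D(\tau[x,y],\sigma_l)\le\delta$.

\subsection{Greedy surrogate search}

\begin{lemma}[Greedy search, after \cite{vdHO26}]
\label{lem:greedy}
Let $H$ be a curve, let $r\ge0$, and let another curve be cut into
$Z_1,\ldots,Z_k$, each with at most $b$ edges. One can find an index
$0\le j\le k$ and positions $x_1\le y_1\le\dots\le x_j\le y_j$ of $H$, in
$O(b(|H|+j))$ time, such that
\begin{enumerate}
\item[(a)] $D(H[x_i,y_i],Z_i)\le r$ for $1\le i\le j$;
\item[(b)] if $Z_1\circ\dots\circ Z_t$ is within $r$ of a subcurve of $H$,
then $j\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $y_0=0$. In step $i$, among all pairs with $y_{i-1}\le x\le y$ and
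$D(H[x,y],Z_i)\le r$, take a pair $(x_i,y_i)$ with the smallest $y$. Stop
after step $k$ or when there is no such pair, and let $j$ count the successful
steps. This gives (a).

For (b), cut the subcurve into $H[z_0,z_1],\ldots,H[z_{t-1},z_t]$ by
Lemma~\ref{lem:basic}(a). We have $y_0\le z_0$. If $y_{i-1}\le z_{i-1}$, then
$(z_{i-1},z_i)$ is a candidate in step $i$, so that step succeeds with
$y_i\le z_i$. Hence $j\ge t$.

To perform step $i$, propagate along $H$ from $y_{i-1}$ with all positions
allowed as starts. Halt at the first edge on which the end of $Z_i$ is
reached, and backtrack from the first such position. This takes
$O(b(y_i-y_{i-1}+1))$ time, and these bounds telescope. At most one step
fails, at cost $O(b|H|)$.
\end{proof}

\subsection{Windows and auxiliary curves}

\begin{lemma}[Window cover]
\label{lem:windows}
In $O(ns)$ time one can compute $O(n/s^2)$ vertex-to-vertex subcurves of
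$\tau$, called windows, and an auxiliary curve $Q_W$ for each window $W$,
such that
\begin{enumerate}
\item[(a)] each edge of $\tau$ belongs to at most two windows;
\item[(b)] $|Q_W|=O(s^2)$ and $D(W,Q_W)\le\delta$;
\item[(c)] every witness for every block lies in some window.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose integers $0=a_0<a_1<\dots<a_K=N$. Given $a_k<N$, apply
Lemma~\ref{lem:greedy} once for each block, with $H=\sigma_l$, with
$r=\delta$, and with the single edges of $\tau[a_k,N]$ as the curves $Z_i$.
Let $j$ be the largest index returned, and set
\[
 a_{k+1}=\min\{a_k+j+s^2,\ N\}.
\]
Then $K\le\lceil N/s^2\rceil=O(n/s^2)$. The $s$ searches from $a_k$ cost
$O(s(s^2+a_{k+1}-a_k))$, which sums to $O(ns)$. Put $a_{K+1}=N$. The windows
are $\tau[a_{k-1},a_{k+1}]$ for $1\le k\le K$, so (a) holds.

For (b), take the search from $a_k$ that returned $j$, say in $\sigma_l$, and
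let $C=\sigma_l[x_1,y_1]\circ\dots\circ\sigma_l[x_j,y_j]$, which is empty if
$j=0$. By Lemma~\ref{lem:basic}(b),
\[
 D\bigl(\tau[a_k,a_{k+1}],\ C\circ\tau[a_k+j,a_{k+1}]\bigr)\le\delta .
\]
The vertices of $C$ occur at nondecreasing positions of $\sigma_l$. Among
those whose positions have the same integer part, keep only the first and the
last. This changes no distance: they lie in order on one segment in the
continuous case, and they coincide in the discrete case. Now
$C\circ\tau[a_k+j,a_{k+1}]$ has $O(s^2)$ vertices. Let $Q_W$ be the
concatenation of these curves for the one or two parts that form $W$.

For (c), let $\tau[x,y]$ be a witness for any block $\sigma_l$, and choose
$1\le k\le K$ with $a_{k-1}\le x\le a_k$. Suppose that $y>a_{k+1}$. Then
$a_{k+1}<N$, so $a_{k+1}=a_k+j+s^2$, where $j$ is the largest index returned
from $a_k$. The witness therefore contains $\tau[a_k,a_k+j+1]$. By
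Lemma~\ref{lem:basic}(a), these $j+1$ edges are within $\delta$ of a subcurve
of $\sigma_l$. By Lemma~\ref{lem:greedy}(b), the search in $\sigma_l$ returned
at least $j+1$, a contradiction.
\end{proof}

Windows keep the position numbers that they have in $\tau$.

\subsection{Dyadic auxiliary transfer}

In this subsection the threshold $r$ is fixed and all curves have $O(n)$
vertices. The next lemma is a bottom-to-top version of the reachability
structure of Alt and Godau~\cite{AG95}. It has a direct proof: once useless
positions are discarded, each edge maps intervals to intervals.

\begin{lemma}[Transfer table]
\label{lem:table}
Given curves $W$ and $J$, one can build in $O(|W||J|\log n)$ time a table that
returns $\Trans_W(J,r,S)$ for any interval array $S$ in $O(|W|\log n)$ time.
\end{lemma}

\begin{proof}
Let $J=\langle q_0,\ldots,q_t\rangle$ with $t\ge1$. Write $x\to_jy$ if $x\le y$
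and $D(W[x,y],\langle q_{j-1},q_j\rangle)\le r$. By Lemma~\ref{lem:basic},
$D(W[x,y],J)\le r$ holds exactly when there is a \emph{chain}
$x=z_0\to_1z_1\to_2\dots\to_tz_t=y$. Let $F_j$ be the set of values of $z_j$
over all chains, with any start and end. It is the intersection of the sets
reached at $q_j$ by two propagations started from all positions, one on the
given curves and one on their reversals. So $F_0,\ldots,F_t$ are interval
arrays, computable in $O(|W|t)$ time.

\emph{One edge.}
Fix $j$. For an integer position $u$ of $W$, let $I_u$ be the interval of
positions of $\langle q_{j-1},q_j\rangle$ within distance $r$ of $W(u)$. Call
$[x,y]$ \emph{passable} if we can pick an element of $I_u$ for each integer
$u\in[x,y]$ so that the picks are nondecreasing. For $x\in F_{j-1}$ and
$y\in F_j$ with $x\le y$, this is equivalent to $x\to_jy$. Indeed, a matching
supplies the picks. Conversely, the pair $(W(x),q_{j-1})$, the picked pairs,
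and the pair $(W(y),q_j)$ are each at distance at most $r$, and
Lemma~\ref{lem:basic}(b) joins them into a matching.

Let $h(x)$ be the least integer position $v\ge x$ for which $[x,v]$ is not
passable, or $\infty$ if there is none. It depends only on $\lceil x\rceil$.
Subintervals of passable intervals are passable, so $h$ is nondecreasing and
\begin{equation}
\label{eq:edge}
 x\to_jy\iff x\le y<h(x)\qquad(x\in F_{j-1},\ y\in F_j).
\end{equation}
A passable integer range $[u,v-1]$ extends to $v$ exactly when
$I_v\ne\emptyset$ and $\max I_v\ge\min I_w$ for all $w$ in the range. Sliding
the range along $W$, with the values $\min I_w$ in a search tree, gives $h$ in
$O(|W|\log n)$ time.

\emph{Intervals map to intervals.}
For $x\in F_{j-1}$, the set $\{y\in F_j:x\to_jy\}$ is closed and nonempty. Let
$\alpha_j(x)$ and $\beta_j(x)$ be its minimum and maximum. By~\eqref{eq:edge},
they are the first point of $F_j$ at or after $x$ and the last point of $F_j$
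before $h(x)$. We claim that for $a\le b$ in $F_{j-1}$,
\begin{equation}
\label{eq:interval}
 \{y\in F_j:\ x\to_jy\text{ for some }x\in F_{j-1}\cap[a,b]\}
 =F_j\cap[\alpha_j(a),\beta_j(b)].
\end{equation}
The right side equals $F_j\cap[a,h(b))$, so it contains the left side.
Conversely, let $y\in F_j\cap[a,h(b))$. Since $y$ lies on a chain,
$z\to_jy$ for some $z\in F_{j-1}$. If $z<a$, then $a\le y<h(z)\le h(a)$ and we
take $x=a$. If $z>b$, then $b<y<h(b)$ and we take $x=b$. Otherwise we take
$x=z$. This proves~\eqref{eq:interval}.

\emph{The table.}
Let $\alpha(x)=\alpha_t(\cdots\alpha_1(x)\cdots)$ and
$\beta(x)=\beta_t(\cdots\beta_1(x)\cdots)$. Applying~\eqref{eq:interval} for
$j=1,\ldots,t$ gives
\begin{equation}
\label{eq:table}
 \Trans_W(J,r,[a,b])=F_t\cap[\alpha(a),\beta(b)]\qquad(a\le b\text{ in }F_0).
\end{equation}
Each $\alpha_j$ and $\beta_j$ is nondecreasing, and its domain splits into
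$O(|W|)$ intervals on each of which it is constant or the identity. By
monotonicity, composing two such maps with $p$ and $p'$ intervals takes one
merge scan and gives such a map with at most $p+p'$ intervals. Composing along
a balanced binary tree thus yields $\alpha$ and $\beta$ in $O(|W|t\log n)$
time. We store them together with $F_0$ and $F_t$.

In a query, positions outside $F_0$ contribute nothing. For each of the
$O(|W|)$ intervals $[a,b]$ of $S\cap F_0$, find $[\alpha(a),\beta(b)]$ by
binary search. By~\eqref{eq:table}, the answer is the union of these
intervals intersected with $F_t$.
\end{proof}

\begin{corollary}[Dyadic transfer]
\label{cor:dyadic}
Curves $W$ and $Q$ can be preprocessed in $O(|W||Q|\log^2n)$ time so that
$\Trans_W(\pi,r,S)$ can be computed in $O(|W|\log^2n)$ time for any subcurve
$\pi$ of $Q$ and any interval array $S$.
\end{corollary}

\begin{proof}
Build a table for every subcurve $Q[a2^i,(a+1)2^i]$ with integers $a,i\ge0$.
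Their total size is $O(|Q|\log n)$. Cut $\pi$ into $O(\log n)$ of them and at
most two segments. By Lemma~\ref{lem:basic}, transferring through these parts
in order gives the transfer through $\pi$. Use the tables for the dyadic parts
and propagation for the segments.
\end{proof}

\subsection{Completing the algorithm}

Compute the windows, and preprocess each pair $(W,Q_W)$ by
Corollary~\ref{cor:dyadic} with $r=3\delta$. Set $S_0=\{0\}$. For
$l=1,\ldots,s$, start with $S_l=\emptyset$ and do the following for every
window $W$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:greedy} with $H=Q_W$ and $r=2\delta$ to the pieces
of $\sigma_l$. If it returns $j<s$, skip this window. Otherwise it gives
subcurves $\pi_1,\ldots,\pi_s$ of $Q_W$ with $D(\pi_i,\sigma_{l,i})\le2\delta$.
\item Let $S$ be the part of $S_{l-1}$ in $W$. For $i=1,\ldots,s$, replace $S$
by $\Trans_W(\pi_i,3\delta,S)$. Add the final set to $S_l$.
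\end{enumerate}
Accept if $N\in S_s$, and reject otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Completeness.}
Suppose $D(\tau,\sigma)\le\delta$. By Lemma~\ref{lem:basic}(a), there are
positions $0=c_0\le\dots\le c_s=N$ such that $\tau[c_{l-1},c_l]$ is a witness
for $\sigma_l$. We show by induction that $c_l\in S_l$, which is clear for
$l=0$. For $l\ge1$, the witness lies in a window $W$. It is within $\delta$ of
a subcurve of $Q_W$, and that subcurve is within $2\delta$ of $\sigma_l$. So
$W$ is not skipped, by Lemma~\ref{lem:greedy}(b). Cut the witness into $s$
parts, the $i$th within $\delta$ of $\sigma_{l,i}$ and hence within $3\delta$
of $\pi_i$. The transfers in Step~2 then carry $c_{l-1}\in S_{l-1}$ through
the endpoints of these parts to $c_l$. Thus $N=c_s\in S_s$.

\emph{Soundness.}
A transfer for the piece $\sigma_{l,i}$ outputs $y$ only if its input contains
some $x\le y$ with $D(\tau[x,y],\pi_i)\le3\delta$, and then
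$D(\tau[x,y],\sigma_{l,i})\le5\delta$. If $N\in S_s$, following these
predecessors back to $S_0=\{0\}$ cuts $\tau$ into $s^2$ subcurves, each within
$5\delta$ of the corresponding piece of $\sigma$. Lemma~\ref{lem:basic}(b)
gives $D(\tau,\sigma)\le5\delta$.

\emph{Running time.}
A transfer returns at most one interval per edge, and each edge meets $O(1)$
windows. So every $S_l$ is an interval array, and $\sum_W|W|=O(n)$. The
windows cost $O(ns)$ and their tables cost $O(ns^2\log^2n)$. Step~1 takes
$O(s^3)$ time for each of the $s\cdot O(n/s^2)$ pairs of a block and a window,
or $O(ns^2)$ in all. Step~2 makes at most $s^2$ transfers per window over the
whole sweep, which take $O(ns^2\log^2n)$ time in all. Finally,
$s^2=O(m^{2/3})$.
\end{proof}

\begin{theorem}[Fr\'echet approximation]
\label{thm:main}
Let $\tau$ and $\sigma$ be curves in $\R^d$ with $n$ and $m\le n$ vertices,
let $D\in\{\dF,\ddF\}$, and let $0<\eps\le1$. A value between $D(\tau,\sigma)$
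and $(5+\eps)D(\tau,\sigma)$ can be computed deterministically in
$O(nm^{2/3}\log^2n\,\log(n/\eps))$ time.
\end{theorem}

\begin{proof}
Write $\Delta=D(\tau,\sigma)$. For curves with at most $n$ vertices in fixed
dimension, a value $U$ with $\Delta\le U\le cn\Delta$, where $c$ is a
constant, can be computed deterministically in $O(n\log n)$ time. This is due
to Colombe and Fox~\cite{CF21} for $\dF$ and to Bringmann and
Mulzer~\cite{BM16} for $\ddF$. If $U=0$, return $0$.

Otherwise let $\delta_i=(1+\eps/5)^i\,U/(2cn)$. Then
$\delta_0<\Delta\le U\le\delta_M$ for some $M=O(\eps^{-1}\log n)$. Starting
from $(i,i')=(0,M)$, maintain $\delta_i<\Delta\le5\delta_{i'}$ by running
Theorem~\ref{thm:gap} at the middle index. That index replaces $i$ on
rejection and $i'$ on acceptance. After $O(\log(n/\eps))$ calls we have
$i'=i+1$. Return $5\delta_{i'}$, which satisfies
$\Delta\le5\delta_{i'}=(5+\eps)\delta_i<(5+\eps)\Delta$.
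\end{proof}

%======================================================================
\section{Discussion}
\label{sec:discussion}

Liu and Wang~\cite{LW26} distinguish four ways for a matching to cross a pair
of blocks. Only the bottom-to-top crossing occurs here. We also have no need
for their sampling, sparse fallback, two macro scales, near-optimal
simplification routines, portals, or planar reachability oracle.

Van der Horst and Ophelders~\cite{vdHO26} avoid sampling and near-optimal
simplification too, but they keep the grid of rectangles, and its side
boundaries affect every layer of their proof. The greedy search must allow a
last surrogate that exits on the right. It must return a matching that
supports point queries, so that exits on the right can be translated from the
surrogate back to the input curve. The tables are Alt--Godau reachability maps
on all four sides. Finally, entrances on the left require a second pass with
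the curves exchanged, and therefore tables for both curves. The procedures
of~\cite{HWZ26,Kat26} likewise compute right exits and make a transposed pass.

Lemma~\ref{lem:windows} replaces all of this by one more use of the greedy
search. No matching is kept, and every reachable set lies on $\tau$.
Correctness uses nothing about a surrogate except its distance from its piece.
The one remaining kind of table is simple enough to construct from scratch.

The price is the factor $5$ in place of $3$, and it is paid for long windows
only. If all windows had $O(s^2)$ vertices, we could take $Q_W=W$, search at
threshold $\delta$, and transfer at threshold $2\delta$. The same proof would
then give the factor $3$.

\begin{openproblem}
Can a sweep that uses only bottom-to-top transfers achieve the factor $3$ in
strongly subquadratic time for arbitrary curves?
\end{openproblem}

\end{document}
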